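\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ux}{\underline{x}}
\newcommand{\sh}{\mathsf{h}}

\title{A short proof of the general fibre theorem for moment problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Schm\"udgen's fibre theorem for finitely generated commutative real algebras is
proved without any decomposition of functionals into integrals over the fibres.
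The Krein--Milman theorem supplies one extreme functional, and a one-line identity
shows that this functional belongs to a single fibre. Besides this, only the
Krivine--Stengle Positivstellensatz and Haviland's theorem are used.
\end{abstract}

\textbf{Key words:} moment problem, fibre theorem, preordering, extreme point

\section{Introduction}

The subject of this note is the fibre theorem for the multidimensional moment
problem. It says that a finitely generated preordering solves the moment problem
if and only if it does so on each fibre of a bounded polynomial map.
K.~Schm\"udgen \cite{sch03} obtained it for polynomial algebras by means of direct
integral decompositions. T.~Netzer \cite{netzer} replaced these by the
Radon--Nikodym theorem; for later accounts of his method see
\cite[Chapter 4]{marshall} and \cite[Chapter 13]{sch17}, and for quadratic modules
see \cite{cmn}. The general form of the theorem, for finitely generated algebras
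and with five equivalent conditions, is \cite[Theorem 3]{sch15}. There it is
deduced from \cite{sch03} and the real Nullstellensatz.

All these proofs have two parts. First, a bound for an element $h$ on the
semi-algebraic set is turned into a bound for positive functionals. This is done by
combining the Positivstellensatz with a growth estimate for the moments of $h$.
Second, a given functional is written as an integral of functionals on the fibres.
These have to be constructed and shown to be positive outside a null set.

In Section \ref{secfibre} we prove the general theorem (Theorem \ref{fibre})
directly, and both parts become shorter. The first reduces to the identity
(\ref{identity}) in Lemma \ref{bound}. In the second, no integral is needed: by
Haviland's theorem it is enough to show that an element which is negative under
some positive functional is negative under \emph{one} functional on \emph{one}
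fibre. Such a functional is found as an extreme point of a compact convex set
(Proposition \ref{onefibre}). A second use of Lemma \ref{bound} takes the place of
the real Nullstellensatz. Section \ref{secappl} notes two known results which
follow at once.

The convexity arguments we use are not new. Our compact convex set is a cap in the
sense of G.~Choquet \cite[Section 13]{phelps}. Caps of this kind provide extremal
positive functionals in \cite[Section 12.4]{sch90} and in the work of M.~Sch\"otz
\cite{schoetz2}; see also \cite{fritz}, \cite{ks}. The splitting which makes an
extremal functional multiplicative on order bounded elements is classical
\cite{blp}; in real algebra it is exploited by S.~Burgdorf, C.~Scheiderer and
M.~Schweighofer \cite[Section 4]{bss}, and for $*$-algebras in \cite{schoetz1},
\cite{schoetz2}. The statement of Lemma \ref{bound} is due to Schm\"udgen
\cite{sch91}, \cite{sch03}, and our induction is in the spirit of those in
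\cite{bw} and \cite[Theorem 5.4.4]{marshall}. What we contribute is the identity
(\ref{identity}) and the observation that these simple devices prove the whole
fibre theorem. We know of no earlier proof along these lines.

We end the introduction with notation and the two results that we quote.
Let $\cA$ be a finitely generated commutative unital real algebra, and write
$\cA=\R[\ux]/\cJ$ with $\R[\ux]=\R[x_1,\dots,x_d]$ and quotient map $\pi$. The
space $\hat\cA$ of unital homomorphisms $\cA\to\R$ is identified with the zero set
of $\cJ$ in $\R^d$. Thus each element of $\cA$ defines a continuous function on
$\hat\cA$. A \emph{preordering} is a subset $\cT\subseteq\cA$ which contains all
squares and is closed under sums and products. For a preordering $\cT$ and an ideal
$\cI$ we put
\[
\cK(\cT)=\{x\in\hat\cA: f(x)\ge0 \text{ for } f\in\cT\},\quad
\cZ(\cI)=\{x\in\hat\cA: f(x)=0 \text{ for } f\in\cI\}.
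\]
Then $\cT+\cI$ is a preordering and $\cK(\cT+\cI)=\cK(\cT)\cap\cZ(\cI)$.

A linear functional $L$ on $\cA$ is \emph{$\cT$-positive} if $L\ge0$ on $\cT$. A
\emph{representing measure} of $L$ is a positive Borel measure $\mu$ on $\hat\cA$
such that every $f\in\cA$ is integrable and $L(f)=\int f\,d\mu$. If $L$ has a
representing measure supported in a closed set $X\subseteq\hat\cA$, it is an
\emph{$X$-moment functional}.

\smallskip
\noindent\textbf{Positivstellensatz} (\cite{krivine}, \cite{stengle};
\cite[Theorem 2.2.1]{marshall}).
\emph{If $\cT$ is a finitely generated preordering of $\cA$ and $f\in\cA$ is
strictly positive on $\cK(\cT)$, then $rf=1+s$ for some $r,s\in\cT$.}

\smallskip
\noindent\textbf{Haviland's theorem} (\cite{haviland};
\cite[Theorem 3.1.2]{marshall}).
\emph{Let $X\subseteq\hat\cA$ be closed. A linear functional $L$ on $\cA$ is an
$X$-moment functional if and only if $L(p)\ge0$ for all $p\in\cA$ with $p\ge0$ on
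$X$.}

\smallskip
The references treat $\R[\ux]$. To get the first statement for $\cA$, use the
preordering of $\R[\ux]$ generated by preimages of the generators of $\cT$ and by
$\pm g_1,\dots,\pm g_l$, where the $g_i$ generate $\cJ$, and then apply $\pi$. To
get the second, consider $L\circ\pi$. The sets $\cK(\cT)$ and $X$ may be empty.

\section{The fibre theorem and its proof}\label{secfibre}

In this section $\cT$ is a \emph{finitely generated preordering} of $\cA$.

\begin{dfn}
A preordering $\mathcal S$ of $\cA$ is said to have\\
$\bullet$ the \emph{moment property (MP)} if all $\mathcal S$-positive functionals
are $\hat\cA$-moment functionals,\\
$\bullet$ the \emph{strong moment property (SMP)} if all $\mathcal S$-positive
functionals are $\cK(\mathcal S)$-moment functionals.
\end{dfn}

Let $\sh=(h_1,\dots,h_m)$ be a tuple of elements of $\cA$, regarded as a map
$\hat\cA\to\R^m$. For $\lambda\in\R^m$ we denote by $\cI_\lambda$ the ideal
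generated by $h_1-\lambda_1,\dots,h_m-\lambda_m$, and by
$\hat\cI_\lambda\supseteq\cI_\lambda$ the ideal of all elements vanishing on
$\cZ(\cI_\lambda)$. The fibre preorderings are
\[
\cT_\lambda=\cT+\cI_\lambda,\qquad \hat\cT_\lambda=\cT+\hat\cI_\lambda .
\]
Every element of $\cA$ is a difference of two squares. Hence $\cT_\lambda$ is
generated by $\cT$ and the elements $\pm(h_j-\lambda_j)$, so it is finitely
generated. Its set $\cK(\cT_\lambda)$ is the fibre
$\{x\in\cK(\cT):\sh(x)=\lambda\}$.

\begin{thm}\label{fibre}
Assume that $h_1,\dots,h_m$ are bounded on $\cK(\cT)$, and put
$\Lambda=\sh(\cK(\cT))$. Let {\rm(P)} stand either for {\rm(SMP)} or for {\rm(MP)}.
The following conditions are equivalent:\\
{\rm(i)} $\cT$ has {\rm(P)} in $\cA$.\\
{\rm(ii)} $\cT_\lambda$ has {\rm(P)} in $\cA$ for every $\lambda\in\Lambda$.\\
{\rm(ii)}$'$ $\hat\cT_\lambda$ has {\rm(P)} in $\cA$ for every
$\lambda\in\Lambda$.\\
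{\rm(iii)} $\cT_\lambda/\cI_\lambda$ has {\rm(P)} in $\cA/\cI_\lambda$ for every
$\lambda\in\Lambda$.\\
{\rm(iii)}$'$ $\hat\cT_\lambda/\hat\cI_\lambda$ has {\rm(P)} in
$\cA/\hat\cI_\lambda$ for every $\lambda\in\Lambda$.
\end{thm}

Since $\hat\cT_\lambda=\cT_\lambda+\hat\cI_\lambda$, the implications
(i)$\to$(ii)$\to$(ii)$'$ are cases of Proposition \ref{formal}(a) below. The
equivalences (ii)$\leftrightarrow$(iii) and (ii)$'\leftrightarrow$(iii)$'$ are
cases of Proposition \ref{formal}(b). That proposition is routine and well known,
see \cite[Section 4]{scheiderer}. The substance of the theorem is the remaining
implication (ii)$'\to$(i).

\begin{prop}\label{formal}
Let $\mathcal S$ be a preordering and $\cI$ an ideal of $\cA$.\\
{\rm(a)} If $\mathcal S$ has {\rm(P)}, then $\mathcal S+\cI$ has {\rm(P)}.\\
{\rm(b)} $\mathcal S+\cI$ has {\rm(P)} in $\cA$ if and only if
$(\mathcal S+\cI)/\cI$ has {\rm(P)} in $\cA/\cI$.
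\end{prop}

\begin{proof}
The $(\mathcal S+\cI)$-positive functionals are the $\mathcal S$-positive
functionals which vanish on $\cI$. If $\mu$ represents such a functional, then
$\int a^2d\mu=0$ for all $a\in\cI$, so $\mu$ is supported in $\cZ(\cI)$. This gives
(a). It also gives (b): these functionals correspond bijectively to the
$(\mathcal S+\cI)/\cI$-positive functionals on $\cA/\cI$, the character space of
$\cA/\cI$ is $\cZ(\cI)$, and $\cK((\mathcal S+\cI)/\cI)=\cK(\mathcal S+\cI)$.
\end{proof}

The proof of (ii)$'\to$(i) rests on the next lemma and the proposition after it.

\begin{lem}\label{bound}
Let $h\in\cA$ and $c>0$ be such that $|h|<c$ on $\cK(\cT)$. Then $L(c\pm h)\ge0$
for every $\cT$-positive functional $L$.
\end{lem}

\begin{proof}
We may assume $c=1$. Then $f:=1-h^2$ is strictly positive on $\cK(\cT)$, so
$rf=1+s$ with $r,s\in\cT$ by the Positivstellensatz. Hence $(1+s)f=rf^2\in\cT$.
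As $h^2=1-f$, we have
\begin{equation}\label{identity}
s+(n+1)f=h^2(s+nf)+(1+s)f+nf^2 .
\end{equation}
By induction, $s+nf\in\cT$ for all $n\in\N_0$. Thus $L(s)+nL(f)\ge0$ for all $n$,
which forces $L(f)\ge0$. Finally, $2(1\pm h)=f+(1\pm h)^2$.
\end{proof}

\begin{prop}\label{onefibre}
Let $\sh$ and $\Lambda$ be as in Theorem \ref{fibre}, and let $p\in\cA$. If
$L_0(p)<0$ for some $\cT$-positive functional $L_0$, then there are
$\lambda\in\Lambda$ and a $\hat\cT_\lambda$-positive functional $L$ with $L(p)<0$.
\end{prop}

\begin{proof}
\emph{Choice of $L$.} Let $a_0=1,a_1,a_2,\dots$ span the vector space $\cA$. For
$\cT$-positive functionals $F$ define
\[
w(F)=\sum_{n=0}^\infty\varepsilon_nF(a_n^2)\in[0,\infty],
\]
where the numbers $\varepsilon_n>0$ are so small that $w(L_0)\le1$. The function
$w$ is additive and positively homogeneous. From $F((1\pm a_n)^2)\ge0$ we get
\[
2|F(a_n)|\le F(1)+F(a_n^2)\le(\varepsilon_0^{-1}+\varepsilon_n^{-1})\,w(F).
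\]
So $w(F)>0$ for $F\ne0$, and the convex set
\[
\cC=\{F: F \text{ is $\cT$-positive and } w(F)\le1\}
\]
is pointwise bounded. It is closed under pointwise convergence, because $w(F)\le1$
means that all partial sums are at most $1$. By Tychonoff's theorem, $\cC$ is
compact. Since $L_0\in\cC$, the Krein--Milman theorem yields an extreme point $L$
of $\cC$ with $L(p)<0$.

\smallskip
\emph{Choice of $\lambda$.} Fix $j$ and take $c>0$ with $|h_j|<c$ on $\cK(\cT)$.
Write
\[
L=L_++L_-,\qquad\text{where}\quad L_\pm(a)=\frac1{2c}\,L\big((c\pm h_j)a\big).
\]
For $t\in\cT$ the functional $a\mapsto L(at)$ is $\cT$-positive, so
$L_\pm(t)\ge0$ by Lemma \ref{bound}. Thus $L_+$ and $L_-$ are $\cT$-positive, and
$w(L_+)+w(L_-)=w(L)\le1$. We claim that $L_+$ is a multiple of $L$. This is clear
if $L_+=0$ or $L_-=0$. Otherwise
\[
L=w(L_+)\,\frac{L_+}{w(L_+)}+w(L_-)\,\frac{L_-}{w(L_-)}+\big(1-w(L)\big)\cdot0
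\]
is a convex combination of points of $\cC$, and extremality gives $L_+=w(L_+)L$.
By the claim, there is $\lambda_j\in\R$ such that
\[
L(h_ja)=\lambda_jL(a)\quad\text{for all } a\in\cA .
\]
With $\lambda=(\lambda_1,\dots,\lambda_m)$, the functional $L$ therefore vanishes
on $\cI_\lambda$, that is, it is $\cT_\lambda$-positive.

\smallskip
\emph{Conclusion.} Suppose that $a\in\cA$ vanishes on $\cK(\cT_\lambda)$. Lemma
\ref{bound}, applied to $\cT_\lambda$, gives $|L(a)|\le cL(1)$ for every $c>0$, so
$L(a)=0$. In particular $L$ vanishes on $\hat\cI_\lambda$, so it is
$\hat\cT_\lambda$-positive. Moreover, $L(p)\ne0$ shows that $p$ does not vanish
identically on $\cK(\cT_\lambda)$. Hence this fibre is not empty, that is,
$\lambda\in\Lambda$.
\end{proof}

\noindent
\emph{Proof of the implication {\rm(ii)}$'\to${\rm(i)} of Theorem \ref{fibre}.}
Put $X=\cK(\cT)$ in the case (SMP) and $X=\hat\cA$ in the case (MP). Let $p\in\cA$
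be nonnegative on $X$. By (ii)$'$, each $\hat\cT_\lambda$-positive functional with
$\lambda\in\Lambda$ is an $X$-moment functional, so it is nonnegative at $p$. By
Proposition \ref{onefibre}, each $\cT$-positive functional is nonnegative at $p$.
Haviland's theorem now gives (i). This completes the proof of Theorem \ref{fibre}.
\hfill$\Box$

\medskip
\textbf{Remarks.}
1. The proof of Lemma \ref{bound} shows that $1-h^2+\varepsilon s\in\cT$ for all
$\varepsilon>0$, with the element $s$ delivered by the Positivstellensatz. That
$1-h^2$ lies in the sequential closure of $\cT$ was proved in
\cite[Section 2]{cmn}, more generally for quadratic modules, by means of
Hamburger's theorem and a separation argument.

2. The weights $\varepsilon_n$ are needed because the set of $\cT$-positive
functionals with $F(1)=1$ is not compact when $\cK(\cT)$ is unbounded. The
functional $L$ is multiplicative only with respect to bounded elements, and in
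general it is not a multiple of a character.

3. Unlike the proofs in \cite{sch03} and \cite{netzer}, ours does not exhibit $L_0$
as an integral of functionals on the fibres. Theorem \ref{fibre} makes no such
assertion.

\section{Application to closures and to compact sets}\label{secappl}

Proposition \ref{onefibre} does not refer to moment properties, so it also
contains the fibre theorem for closures \cite{sch03}, \cite{cmn}. For a preordering
$\mathcal S$ let $\mathcal S^{\vee\vee}$ be the set of all $p\in\cA$ at which every
$\mathcal S$-positive functional is nonnegative. This is the closure of
$\mathcal S$ in the finest locally convex topology.

\begin{cor}
Under the assumptions of Theorem \ref{fibre},
\[
\cT^{\vee\vee}=\bigcap_{\lambda\in\Lambda}\cT_\lambda^{\vee\vee}
=\bigcap_{\lambda\in\Lambda}\hat\cT_\lambda^{\vee\vee}.
\]
\end{cor}

\begin{proof}
Each set is contained in the next, since
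$\cT\subseteq\cT_\lambda\subseteq\hat\cT_\lambda$. The last is contained in the
first by Proposition \ref{onefibre}.
\end{proof}

We have not used the solution \cite{sch91} of the moment problem for compact
semi-algebraic sets. It is the case in which the fibres are points.

\begin{cor}
If $\cT$ is finitely generated and $\cK(\cT)$ is compact, then $\cT$ has
{\rm(SMP)}.
\end{cor}

\begin{proof}
Let $h_1,\dots,h_m$ generate $\cA$. For $\lambda\in\Lambda$ we then have
$\cA/\cI_\lambda=\R$ and $\cT_\lambda/\cI_\lambda=[0,\infty)$, so condition (iii)
of Theorem \ref{fibre} holds.
\end{proof}

\end{document}
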